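# Completeness for the Diamond Distance between Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum circuits are compiled only approximately, with an error measured by the diamond distance. We give a complete axiomatisation of this distance for circuits with ancillas and discarding. It is finite for Clifford+T and for every finite gate set containing it, and it extends to almost surely terminating loops. The proof passes through two intermediate results: cancellativity of the derivable distance, and completeness at distance zero.

## 1 Introduction

Diagrammatic calculi have become a standard tool for reasoning about quantum computation. Complete sets of equations are available for the ZX-calculus [15, 9], for programs with measurement [23], and for several languages of circuits [12, 11, 10]. All of them concern exact equality. Fault-tolerant hardware, however, offers only finitely many gates, typically Clifford+T, and a compiler can only approximate the circuit it is given [21]. What must be proved about its output is a bound on the error.

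Formally, circuits are the arrows of the prop freely generated by a signature $\Sigma$, and a monoidal functor $[\![-]\!]$ sends each circuit to a quantum channel. The error is the *diamond distance* [1]
$$D(c,d)=\tfrac12\big\|[\![c]\!]-[\![d]\!]\big\|_\diamond .$$
The quantitative form of the completeness problem asks for rules on judgements $c\approx_\varepsilon d$ that capture $D$. To the best of our knowledge, no such axiomatisation was known for any universal gate set.

In this paper we give one for every signature of the form
$$\underbrace{H\quad T\quad CZ\quad |0\rangle\quad !}_{\text{Clifford+T}}\qquad g_1\quad g_2\quad\cdots$$
where $!$ discards a qubit and the $g_i$ are arbitrary channels on qubits. We prove that $c\approx_\varepsilon d$ has a finite derivation whenever $\varepsilon>D(c,d)$, and none when $\varepsilon<D(c,d)$ (Theorem 16). For Clifford+T, the system consists of a short list of exact equations, the generic rules of quantitative reasoning, the axiom $|0\rangle\approx_1|1\rangle$, and a mixing rule for two coins. Each further gate needs finitely many further equations and coins.

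Two obstacles separate this problem from its classical counterpart. First, two distributions at distance $\varepsilon$ share a common part of mass $1-\varepsilon$, so one application of a mixing rule bounds their distance. Two distinct pure states share no common part, however close they are. Second, Galois conjugation preserves all exact equalities between Clifford+T circuits but changes their distances.

Our strategy comes from the completeness proof of Bonchi and Cioffo for probabilistic Boolean tapes [4]. They write $\frac12\cdot\mathrm{id}$ as a mixture of maps that test a bit and prepare it again. A cancellativity rule then removes the scalar, which reduces open diagrams to closed ones. On a qubit, the role of their equation is played by wire cutting [18].

The first step is to show that, in the metric setting, cancellativity need not be assumed. It is a theorem about the derivable distance (Theorem 9), and it makes that distance a seminorm on formal differences of circuits. The second step runs the argument of [4] on these differences and gives completeness at distance zero (Theorem 15). The seminorm then lives on a finite-dimensional space, where convex geometry identifies it with $D$.

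**Related Work.** Quantitative equational logic and the mixing rule are due to Mardare, Panangaden and Plotkin [17]. Complete diagrammatic axiomatisations exist for the total variation distance between stochastic matrices [16] and for a behavioural distance between nondeterministic processes [22].

On the quantum side, [6, 14] give sound methods for bounding errors. The calculus of [13] is complete for a class of models, rather than for the distance between channels. The relational logic of [2] is complete, but its assertions are arbitrary operators on the whole state space and its entailments are semantic. Our proof presupposes no exact completeness theorem. This matters because the general construction of exact mixed-state theories in [9] fails for Clifford+T.

We also borrow several tools. Case analysis through multiplexers is used in [19]. Theorem 9 and Proposition 10 are dyadic versions of embedding results for convex structures [24, 8]. Lemma 11 is Kakutani's observation that the unit of a normed algebra is an extreme point of its unit ball; see [3]. Corollary 3 is a known description of the diamond norm; see [20].

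**Synopsis.** Section 2 recalls circuits and Section 3 axiomatises classical control. Section 4 introduces approximate equalities and proves cancellativity, which Section 5 uses to build the seminorm. Section 6 gives the remaining axioms, proves completeness, and treats loops. Proofs omitted from the main text are given in the appendices.

## 2 Quantum Circuits

A *signature* $\Sigma$ is a set of gates $g\colon n\to m$, each equipped with a channel (a completely positive trace-preserving map) $[\![g]\!]$ from $n$ to $m$ qubits. We always assume that $\Sigma$ contains the five *Clifford+T* gates:

- the Hadamard gate $H$, the gate $T=\mathrm{diag}(1,e^{i\pi/4})$ and the gate $CZ=\mathrm{diag}(1,1,1,-1)$, all acting by conjugation;
- the preparation $|0\rangle\colon0\to1$;
- the trace $!\colon1\to0$.

*Circuits* are built from gates, identities and the swap $\sigma$ by left-to-right composition $;$ and by $\otimes$, modulo the laws of symmetric monoidal categories. A *context* $\Phi[-]$ is a circuit with exactly one hole. A *coin* is a circuit $s\colon0\to1$, and its *bias* is $p_s=\langle1|[\![s]\!]|1\rangle$.

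The function $D$ is a pseudometric bounded by $1$, and errors add up along $;$ and $\otimes$. We need two further facts. The first follows from Stinespring dilation and the density of Clifford+T unitaries up to phase.

**Theorem 1 (From [5]).** *Every channel from $n$ to $m$ qubits is a limit of channels denoted by Clifford+T circuits.*

Write $J(\Xi)=\sum_{a,b}\Xi(|a\rangle\langle b|)\otimes|a\rangle\langle b|$ for the Choi matrix of $\Xi$.

**Theorem 2 (From [25, §4]).** *If $\Xi$ is a difference of two channels, then*
$$\tfrac12\|\Xi\|_\diamond=\inf\{\|\mathrm{Tr}_{\rm out}Y\|_\infty : Y\succeq0,\ Y\succeq J(\Xi)\}.$$

**Corollary 3.** *If $\varepsilon>D(c,d)$, there are channels $\Lambda,\Lambda'$ with $[\![c]\!]-[\![d]\!]=\varepsilon(\Lambda-\Lambda')$.*

We end the section with some abbreviations.
$$
\begin{array}{lll}
S=T;T & Z=S;S & |1\rangle=|0\rangle;H;Z;H\\
|+\rangle=|0\rangle;H & |-\rangle=|1\rangle;H & \Delta=(\mathrm{id}_1\otimes|+\rangle);CZ;(\mathrm{id}_1\otimes\,!)\\
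|i\rangle=|+\rangle;S & |{-i}\rangle=|-\rangle;S & \Delta_X=H;\Delta;H\\
u=|+\rangle;\Delta & r=\;!;u & \Delta_Y=T^6;H;\Delta;H;S\\
\kappa=|+\rangle;T;H & &
\end{array}
$$
The circuits $\Delta,\Delta_X,\Delta_Y$ measure a qubit in the three Pauli bases and prepare the observed state. The state $u$ is maximally mixed. The coin $\kappa$ has bias $\lambda=\sin^2\frac\pi8=\frac{2-\sqrt2}4$. We write $|+,0\rangle$ for $|+\rangle\otimes|0\rangle$, and so on.

## 3 Classically Controlled Circuits

Let $K\colon3\to3$ be $\Delta\otimes\mathrm{id}_2$ followed by a fixed Clifford+T circuit for the Fredkin gate. Thus $K$ measures its first wire, the *control*, and swaps the other two if the outcome is $1$. We write $K^{abc}$ for $K$ placed on wires $a,b,c$.

The circuit $K_n\colon1+2n\to1+2n$ applies $\Delta$ to the control and then $K^{1,\,1+j,\,1+n+j}$ for $j=1,\dots,n$. It conditionally swaps two blocks of $n$ wires.

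For $c,d\colon n\to m$, $C\colon1+n\to m$ and a coin $s$, define
$$
\begin{aligned}
\mathsf{case}(c,d)&=(\mathrm{id}_{1+n}\otimes|0\rangle^{\otimes n});K_n;(\mathrm{id}_1\otimes c\otimes d);K_m;(!\otimes\mathrm{id}_m\otimes\,!^{\otimes m}),\\
C(s)&=(s\otimes\mathrm{id}_n);C,\\
c\oplus_sd&=\mathsf{case}(c,d)(s).
\end{aligned}
$$
Then $[\![c\oplus_sd]\!]=(1-p_s)[\![c]\!]+p_s[\![d]\!]$. We write $\oplus$ for the fair choice $\oplus_{|+\rangle}$. For lists whose length is a power of two, put $\mathsf{avg}(c)=c$ and $\mathsf{avg}(\ell\ell')=\mathsf{avg}(\ell)\oplus\mathsf{avg}(\ell')$, where $\ell,\ell'$ are the two halves.

$$
\begin{array}{ll}
\text{(C1)} & |0\rangle;\Delta=|0\rangle\qquad |1\rangle;\Delta=|1\rangle\\
\text{(C2)} & (|0\rangle\otimes\mathrm{id}_2);K=|0\rangle\otimes\mathrm{id}_2\qquad(|1\rangle\otimes\mathrm{id}_2);K=|1\rangle\otimes\sigma\\
\text{(C3)} & \Delta;\Delta=\Delta\qquad(\Delta\otimes\mathrm{id}_2);K=K=K;(\Delta\otimes\mathrm{id}_2)\qquad K;K=\Delta\otimes\mathrm{id}_2\\
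\text{(C4)} & K^{123};K^{145}=K^{145};K^{123}\\
\text{(C5)} & (\mathrm{id}_1\otimes|0\rangle\otimes|1\rangle);K;(!\otimes\mathrm{id}_1\otimes\,!)=\Delta\\
\text{(C6)} & |0\rangle\oplus|1\rangle=|1\rangle\oplus|0\rangle\\[3pt]
\text{(N1)} & g;\,!^{\otimes m}=\;!^{\otimes n}\\
\text{(N2)} & K_n;(\mathrm{id}_1\otimes g\otimes g)=(\mathrm{id}_1\otimes g\otimes g);K_m
\end{array}
$$

**Figure 1.** Axioms for classical control. (N1) and (N2) are stated for each gate $g\colon n\to m$.

These equations are sound, because the Kraus operators of $K$ are $|0\rangle\langle0|\otimes I$ and $|1\rangle\langle1|\otimes\mathrm{SWAP}$, and every gate preserves the trace. Until Section 6, $E$ is any set of sound equations containing Figure 1, and $\equiv$ is the congruence it generates.

**Lemma 4.** *(N1) and (N2) hold up to $\equiv$ for all circuits. Moreover, $K_n;K_n\equiv\Delta\otimes\mathrm{id}_{2n}$.*

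**Proposition 5.** *For all $c,d\colon n\to m$ and $C\colon1+n\to m$,*
$$\mathsf{case}(c,d)(|0\rangle)\equiv c,\qquad\mathsf{case}(c,d)(|1\rangle)\equiv d,\qquad(\Delta\otimes\mathrm{id}_n);C\equiv\mathsf{case}\big(C(|0\rangle),C(|1\rangle)\big).$$

*Proof.* For the first two laws, (C1) and (C2) remove the controlled swaps, and Lemma 4 erases the unused branch.

For the third, unfold the right-hand side. After $K_n$, it inserts $|0\rangle$ in front of the first block and $|1\rangle$ in front of the second, and continues with
$$(\mathrm{id}_1\otimes C\otimes C);K_m;(!\otimes\mathrm{id}_m\otimes\,!^{\otimes m})\;\equiv\;K_{1+n};(!\otimes\mathrm{id}_{1+n}\otimes\,!^{\otimes(1+n)});C,$$
where we used Lemma 4. By (C3) and (C4), $K_{1+n}$ is $K_n$ on the old wires followed by $K$ on the control and the two inserted constants.

The two copies of $K_n$ reduce to $\Delta$ on the control. The ancillas $|0\rangle^{\otimes n}$ are then discarded untouched, and vanish by (N1). What remains in front of the first input of $C$ is $\Delta$ followed by the left-hand side of (C5). This is $\Delta;\Delta\equiv\Delta$. ∎

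By (C3), $(\Delta\otimes\mathrm{id}_n);\mathsf{case}(c,d)\equiv\mathsf{case}(c,d)$. Hence, for every coin $s$,
$$c\oplus_sd\equiv\mathsf{case}(c,d)(s;\Delta),\qquad C(s;\Delta)\equiv C(|0\rangle)\oplus_sC(|1\rangle).\tag{1}$$

**Lemma 6.** *For all coins $s,t$, contexts $\Phi$ and circuits of matching types:*

1. $c\oplus_sc\equiv c$;
2. $\Phi[c\oplus_sd]\equiv\Phi[c]\oplus_s\Phi[d]$;
3. $\mathsf{case}(a,b)\oplus_s\mathsf{case}(c,d)\equiv\mathsf{case}(a\oplus_sc,\;b\oplus_sd)$;
4. $(a\oplus_tb)\oplus_s(c\oplus_td)\equiv(a\oplus_sc)\oplus_t(b\oplus_sd)$;
5. *up to $\equiv$, $\mathsf{avg}(\ell)$ is independent of the order of $\ell$. In particular, $\oplus$ is commutative.*

## 4 Approximate Equalities

**Definition 7.** A *theory* consists of a set $E$ as above and a set $\mathcal S$ of coins containing $|+\rangle$. Its judgements $c\approx_\varepsilon d$, for real $\varepsilon\ge0$, are those with a finite derivation from Figure 2. The *derivable distance* is
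$$\delta(c,d)=\inf\{\varepsilon : c\approx_\varepsilon d\}.$$

$$
\frac{c\equiv d}{c\approx_0d}\qquad
\frac{c\approx_\varepsilon d}{d\approx_\varepsilon c}\qquad
\frac{c\approx_\varepsilon d\quad d\approx_\eta e}{c\approx_{\varepsilon+\eta}e}\qquad
\frac{c\approx_\varepsilon d\quad\varepsilon\le\eta}{c\approx_\eta d}\;\text{(Weak)}
$$
$$
\frac{c\approx_\varepsilon c'\quad d\approx_\eta d'}{c;d\approx_{\varepsilon+\eta}c';d'}\qquad
\frac{c\approx_\varepsilon c'\quad d\approx_\eta d'}{c\otimes d\approx_{\varepsilon+\eta}c'\otimes d'}
$$
$$
\frac{}{|0\rangle\approx_1|1\rangle}\;\text{(Top)}\qquad
\frac{c\approx_\varepsilon c'\quad d\approx_\eta d'}{c\oplus_sd\;\approx_{(1-p_s)\varepsilon+p_s\eta}\;c'\oplus_sd'}\;(\text{Mix}_s),\ s\in\mathcal S
$$

**Figure 2.** Rules for approximate equality.

The first six rules are sound by the properties of $D$ recalled above. (Top) is immediate, and (Mix) is the convexity of the norm.

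**Proposition 8 (Soundness).** $D(c,d)\le\delta(c,d)$.

By the rules, $\delta$ is a pseudometric, contexts do not increase it, and it satisfies the inequality expressed by (Mix). It is bounded by $1$, since
$$c\equiv\mathsf{case}(c,d)(|0\rangle)\approx_1\mathsf{case}(c,d)(|1\rangle)\equiv d.$$
Repeated use of (Mix) shows that moving one entry of a list of length $N$ by a distance $a$ moves its average by at most $a/N$.

The next result replaces the cancellativity rule of [4].

**Theorem 9 (Cancellativity).** $\delta(c\oplus e,d\oplus e)=\frac12\delta(c,d)$.

*Proof.* Put $a=\delta(c\oplus e,d\oplus e)$. By (Mix), $a\le\frac12\delta(c,d)$.

For the converse, let $N=2^k\ge2$. For $0\le j<N$, let $M_j$ be the average of one copy of $e$, $j$ copies of $c$ and $N-1-j$ copies of $d$. By Lemma 6(5), we may take the lists for $M_j$ and $M_{j+1}$ to be $(d,e,\ell)$ and $(c,e,\ell)$.

Grouping entries in pairs gives two lists of length $N/2$. They differ only in their first entries, which are $d\oplus e$ and $c\oplus e$. So $\delta(M_j,M_{j+1})\le2a/N$.

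The list for $M_0$ differs from $(d,\dots,d)$ in one entry, so $\delta(d,M_0)\le1/N$. Likewise $\delta(M_{N-1},c)\le1/N$. Altogether $\delta(c,d)\le2a+2/N$, and $N$ is arbitrary. ∎

The proof explains how pure states can be compared. One first pays a small price to mix in a little of $e$, and then reuses this supply at every step.

## 5 From Circuits to Normed Spaces

Let $F(n,m)$ be the real vector space with the circuits $n\to m$ as a basis. Let $F_0(n,m)$ be the subspace of combinations whose coefficients sum to $0$. We extend contexts and $[\![-]\!]$ linearly, and $;$ and $\otimes$ bilinearly.

**Proposition 10.** *Each $F_0(n,m)$ carries a seminorm $\|\cdot\|$ such that:*

1. $\|c-d\|=\delta(c,d)$;
2. $\|(c\oplus d)-\frac12c-\frac12d\|=0$;
3. *if a context satisfies $\delta(\Phi[c],\Phi[d])\le p\,\delta(c,d)$ for all $c,d$, then $\|\Phi[x]\|\le p\|x\|$;*
4. $\frac12\|[\![x]\!]\|_\diamond\le\|x\|$.

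Write $x\simeq y$ when $x-y\in F_0$ and $\|x-y\|=0$. This equivalence contains $\equiv$ and respects linear combinations. By (3) it respects contexts, $;$ and $\otimes$. By (4) it implies $[\![x]\!]=[\![y]\!]$.

By (2), fair choice has become a midpoint. We now show that every coin in $\mathcal S$ acts as its bias, even if that bias is transcendental.

**Lemma 11.** *Let $0\le p\le1$, and let $\tau$ be a linear operator on a real normed space with $\|\tau\|\le p$ and $\|1-\tau\|\le1-p$. Then $\tau=p\cdot1$.*

**Proposition 12.** *For $s\in\mathcal S$, we have $c\oplus_sd\simeq(1-p_s)c+p_sd$.*

*Proof.* By (Mix) and Proposition 10(3), the contexts $c\oplus_s(-)$ and $(-)\oplus_sc$ induce operators $\tau$ and $\tau'$ on the normed space $F_0/{\simeq}$, with $\|\tau\|\le p_s$ and $\|\tau'\|\le1-p_s$.

For every circuit $a$, Lemma 6 gives
$$(c\oplus_sa)\oplus(a\oplus_sc)\equiv(c\oplus a)\oplus_s(a\oplus c)\equiv c\oplus a.$$
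So $(c\oplus_sa)+(a\oplus_sc)\simeq a+c$. On combinations whose coefficients sum to zero, this says $\tau+\tau'=1$.

By Lemma 11, $\tau=p_s\cdot1$. Applying this to $d-c$ gives $(c\oplus_sd)-c\simeq p_s(d-c)$. ∎

## 6 A Complete Axiomatisation for the Diamond Distance

### 6.1 Axiomatisation

For Clifford+T, we take the equations of Figures 1 and 3, and $\mathcal S=\{|+\rangle,\kappa\}$.

$$
\begin{array}{ll}
\text{(G1)} & H;H=\mathrm{id}_1\\
\text{(G2)} & u;H=u\qquad|i\rangle;H=|{-i}\rangle\\
\text{(G3)} & |0\rangle;T=|0\rangle\qquad|1\rangle;T=|1\rangle\\
\text{(G4)} & \sigma;CZ=CZ;\sigma\qquad(T\otimes\mathrm{id}_1);CZ=CZ;(T\otimes\mathrm{id}_1)\\
\text{(G5)} & (|0\rangle\otimes\mathrm{id}_1);CZ=|0\rangle\otimes\mathrm{id}_1\qquad(|1\rangle\otimes\mathrm{id}_1);CZ=|1\rangle\otimes Z\\[3pt]
\text{(R1)} & \mathsf{avg}(\mathrm{id}_1,r,r,r)=\mathsf{avg}(\Delta_X,\Delta_Y,\Delta,r)\\
\text{(R2)} & (|+\rangle;T)\oplus u=(|+\rangle\oplus_\kappa|-\rangle)\oplus(|i\rangle\oplus_\kappa|{-i}\rangle)\\
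\text{(R3)} & \mathsf{avg}\big(|+,+\rangle;CZ,\ u^{\otimes2},u^{\otimes2},u^{\otimes2}\big)\\
&\quad=\mathsf{avg}\big(|+,0\rangle\oplus|-,1\rangle,\ |0,+\rangle\oplus|1,-\rangle,\ |i,i\rangle\oplus|{-i},{-i}\rangle,\ u^{\otimes2}\big)
\end{array}
$$

**Figure 3.** Axioms for the Clifford+T gates.

Axiom (R1) is the quantum form of axiom (T2) in [4]. It says that the identity, diluted with noise, is a mixture of maps that measure and prepare.

Now let $g\colon n\to m$ be any other gate, and let $\mathcal B=\{|0\rangle,|1\rangle,|+\rangle,|i\rangle\}$. For each Pauli string $P\ne I$ on $m$ qubits, fix:

- Clifford+T circuits $\rho_P^\pm\colon0\to m$ preparing $(I\pm P)/2^m$;
- a Clifford+T circuit $M_P\colon m\to1$ that measures $P$ and outputs $1$ on the eigenvalue $-1$.

These exist because a Clifford unitary conjugates $P$ to $Z\otimes I\otimes\dots\otimes I$. For each $w\in\mathcal B^{\otimes n}$, we add the coins $s_{w,P}=w;g;M_P$ to $\mathcal S$. We also add the following equation, whose two lists have length $4^m$:
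$$\mathsf{avg}\big(w;g,\ u^{\otimes m},\dots,u^{\otimes m}\big)=\mathsf{avg}\big((\rho_P^+\oplus_{s_{w,P}}\rho_P^-)_{P\ne I},\ u^{\otimes m}\big).\tag{R4}$$

We call the resulting theory $\mathbb T_\Sigma$. If $\Sigma$ is finite, it has finitely many equations and coins. Its equations are sound (Appendix D), so Sections 3–5 apply. From now on, $\delta$ and $\simeq$ refer to $\mathbb T_\Sigma$.

Two properties drive the completeness proof. The first gives normal forms for circuits without inputs.

**Lemma 13.** *Every circuit $0\to m$ is $\simeq$ to a real linear combination of elements of $\mathcal B^{\otimes m}$.*

The second uses (R1) to eliminate inputs.

**Lemma 14.** *Let $x\in F_0(1+n,m)$. If $x(t)\simeq0$ for all $t\in\{|0\rangle,|1\rangle,|\pm\rangle,|{\pm i}\rangle\}$, then $x\simeq0$.*

### 6.2 Completeness

**Theorem 15 (Completeness at distance zero).** *If $x\in F_0(n,m)$ and $[\![x]\!]=0$, then $x\simeq0$.*

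*Proof.* We use induction on $n$. For $n=0$, Lemma 13 gives $x\simeq\sum_wa_ww$ with $w\in\mathcal B^{\otimes m}$, and so $\sum_wa_w[\![w]\!]=0$. The matrices $[\![w]\!]$ are linearly independent, so all $a_w$ vanish.

For $n>0$, every coin $t$ satisfies $[\![x(t)]\!]=0$. Hence $x(t)\simeq0$ by induction, and Lemma 14 applies. ∎

**Theorem 16 (Completeness).** *For every signature $\Sigma$ containing Clifford+T and all circuits $c,d\colon n\to m$,*
$$\delta(c,d)=D(c,d).$$
*In particular, $c\approx_\varepsilon d$ has a finite derivation in $\mathbb T_\Sigma$ for every $\varepsilon>D(c,d)$.*

*Proof.* Let $W$ be the image of $F_0(n,m)$ under $[\![-]\!]$. By Theorem 15, $\nu([\![x]\!])=\|x\|$ is a well-defined seminorm on $W$. Since $W$ is a finite-dimensional space of linear maps, it is closed and $\nu$ is continuous.

For all circuits $a,b$, we have $\nu([\![a]\!]-[\![b]\!])=\delta(a,b)\le1$. By Theorem 1, it follows that $\Lambda-\Lambda'\in W$ and $\nu(\Lambda-\Lambda')\le1$ for all channels $\Lambda,\Lambda'$.

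Let $\varepsilon>D(c,d)$, and take $\Lambda,\Lambda'$ from Corollary 3. Then
$$\delta(c,d)=\nu([\![c]\!]-[\![d]\!])=\varepsilon\,\nu(\Lambda-\Lambda')\le\varepsilon.$$
So $\delta\le D$. The converse is Proposition 8, and the last claim follows by (Weak). ∎

Quantitative equational logic [17] also includes an infinitary rule, which infers $c\approx_\varepsilon d$ from $c\approx_\eta d$ for all $\eta>\varepsilon$. This rule is sound, so we obtain the following.

**Corollary 17.** *With the infinitary rule added, $c\approx_\varepsilon d$ is derivable iff $D(c,d)\le\varepsilon$.*

**Example 18.** Both $T$ and $T^7$ are at distance $\sin\frac\pi8$ from $\mathrm{id}_1$. Applying (Mix) directly gives only this bound for $T\oplus T^7$. However, $T\oplus T^7$ and $\mathrm{id}_1\oplus_\kappa Z$ denote the same channel. So, for every $\eta>0$,
$$T\oplus T^7\;\approx_\eta\;\mathrm{id}_1\oplus_\kappa Z\;\approx_\lambda\;\mathrm{id}_1\oplus_\kappa\mathrm{id}_1\;\equiv\;\mathrm{id}_1.$$
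Since $\lambda=\sin^2\frac\pi8$, this is an instance of the quadratic gain obtained by mixing unitaries [7].

The next result shows that two features of Theorem 16 cannot be dropped.

**Proposition 19.** *Let $\Sigma$ be the Clifford+T signature.*

1. *There are $c,d$ for which $c\approx_{D(c,d)}d$ has no finite derivation in $\mathbb T_\Sigma$.*
2. *Without $(\mathrm{Mix}_\kappa)$ we have $\delta\ne D$, even after adding all sound exact equations and any finite set of sound axioms $a\approx_\varepsilon b$.*

### 6.3 Loops

Given $c\colon n\to1+n$, write
$$[\![c;(\Delta\otimes\mathrm{id}_n)]\!]=|0\rangle\langle0|\otimes A+|1\rangle\langle1|\otimes B.$$
We say that $c$ *terminates* if $\mathrm{Tr}\,B^k(\rho)\to0$ for every state $\rho$. For each such $c$, add a gate $\mathsf{loop}(c)\colon n\to n$ denoting the channel $\sum_{k\ge0}A\circ B^k$. It repeats $c$ until the first output is measured as $0$. We iterate this construction, so loops may be nested.

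For these gates we add no coins and no instances of (R4). We add only (N1), (N2) and the sound equation
$$\mathsf{loop}(c)=c;\mathsf{case}(\mathrm{id}_n,\mathsf{loop}(c)).\tag{U}$$

**Corollary 20.** *For circuits with terminating loops, $\delta=D$.*

## 7 Conclusions and Future Work

We have axiomatised the diamond distance for every gate set containing Clifford+T (Figures 1–3 and (R4), Theorem 16), and for almost surely terminating loops (Corollary 20). The resolution of the identity from [4] accounts for distance zero (Theorem 15). Cancellativity, which is an axiom in [4], follows here from the mixing rule and supplies the linear structure needed for all other distances (Theorem 9).

Our derivations pass through ancillas and mixed states even when their endpoints are unitary. We do not know whether a complete calculus can stay within unitary circuits, and we have not bounded the size of derivations. Loops that may diverge denote trace-decreasing maps, for which (N1) fails. Treating them will require a primitive conditional and, presumably, a least fixed point rule.

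## A Appendix to Section 2

*Proof of Corollary 3.* Let $J=J([\![c]\!]-[\![d]\!])$, so that $\mathrm{Tr}_{\rm out}J=0$. Theorem 2 gives $Y\succeq0$ with $Y\succeq J$ and $\mathrm{Tr}_{\rm out}Y\preceq\varepsilon I$. With $m$ the number of outputs, put
$$Y'=Y+2^{-m}I\otimes(\varepsilon I-\mathrm{Tr}_{\rm out}Y).$$
Both $Y'/\varepsilon$ and $(Y'-J)/\varepsilon$ are positive semidefinite with partial trace $I$. They are therefore the Choi matrices of channels $\Lambda$ and $\Lambda'$, and their difference is $J/\varepsilon$. ∎

## B Appendix to Section 3

*Proof of Lemma 4.* By (C4), the copies of $K$ in $K_n$ can be reordered. By (C3), a $\Delta$ on the control is absorbed by a neighbouring $K$ or $\Delta$. Pairing equal copies of $K$ then gives $K_n;K_n\equiv\Delta\otimes\mathrm{id}_{2n}$.

Every circuit is a composite of permutations and layers $g\otimes\mathrm{id}_k$, and both laws are preserved by composition. Law (N1) is immediate for permutations and layers. For a permutation, (N2) amounts to reordering the copies of $K$.

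For a layer with $g\colon n\to m$, split $K_{n+k}$ into $K_n$ on the inputs of the two copies of $g$, followed by $K_k$ on the remaining wires. The copies of $g$ do not touch the wires of $K_k$, and they pass through $K_n$ by the axiom (N2). Finally, $K_m$ and $K_k$ recombine into $K_{m+k}$. ∎

*Proof of Lemma 6.*

1. Take $C=\;!\otimes c$. By Lemma 4, $C(t)\equiv c$ for every coin $t$. Now apply equation (1).

2. Fill the hole of $\Phi$ with $\mathsf{case}(c,d)$ and route its control wire to a new first input. The resulting circuit $C$ satisfies $C(t)=\Phi[\mathsf{case}(c,d)(t)]$ for every coin $t$. By equation (1) and Proposition 5,
$$\Phi[c\oplus_sd]\equiv C(s;\Delta)\equiv C(|0\rangle)\oplus_sC(|1\rangle)\equiv\Phi[c]\oplus_s\Phi[d].$$

3. Let $C$ be the left-hand side. By item 2, $(\Delta\otimes\mathrm{id});C\equiv C$. By item 2 and Proposition 5, $C(|0\rangle)\equiv a\oplus_sc$ and $C(|1\rangle)\equiv b\oplus_sd$. Now apply the third law of Proposition 5.

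4. Plug $t$ into both sides of item 3, and use item 2.

5. Placing (C6) in the context $\mathsf{case}(c,d)(-)$ gives $c\oplus d\equiv d\oplus c$. For longer lists we use induction. Each half can be permuted freely, and item 4 exchanges the second and third quarters. Conjugating a transposition between the first two quarters by this exchange gives a transposition across the halves. Together with the permutations of the halves, it generates all permutations. ∎

## C Appendix to Section 5

*Proof of Proposition 10.* First let $x\in F_0$ have dyadic coefficients. Write $x=2^{-j}(\sum\ell-\sum\ell')$, where $j\ge0$ and $\ell,\ell'$ are lists of the same length $N$, a power of two. This is possible after padding both lists with copies of one circuit. Put
$$\|x\|=2^{-j}N\,\delta(\mathsf{avg}(\ell),\mathsf{avg}(\ell')).$$
This value is unchanged by three moves:

- permuting either list, by Lemma 6(5);
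- appending one list of length $N$ to both lists, by Theorem 9;
- replacing $(j,\ell,\ell')$ by $(j+1,\ell\ell,\ell'\ell')$, by Lemma 6(1).

Given two presentations of $x$, these moves make $j$ and $N$ agree. Call the resulting pairs of lists $(\ell_1,\ell_1')$ and $(\ell_2,\ell_2')$. Then $\ell_1\ell_2'$ is a permutation of $\ell_2\ell_1'$. Appending $\ell_2'$ to the first pair and $\ell_1'$ to the second makes the pairs equal up to order. So $\|x\|$ is well defined.

Concatenating lists and using (Mix) gives $\|x+y\|\le\|x\|+\|y\|$. Also $\|{-x}\|=\|x\|$ and $\|x/2\|=\|x\|/2$, so $\|ax\|\le|a|\,\|x\|$ for dyadic $a$.

Items 1 and 2 are read off the definition; for item 2, use the lists $(c\oplus d,c\oplus d)$ and $(c,d)$. Item 3 holds because contexts commute with averages, by Lemma 6(2). Item 4 follows from Proposition 8.

For fixed circuits $c_0,\dots,c_k$, the function $(a_i)\mapsto\|\sum_ia_i(c_i-c_0)\|$ on dyadic vectors is subadditive and bounded by $\sum_i|a_i|$. It is therefore Lipschitz, and has a unique continuous extension to real vectors. By uniqueness, these extensions agree on overlaps. All the inequalities above pass to the limit, so we obtain a seminorm on $F_0$ with the stated properties. ∎

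*Proof of Lemma 11.* Put $\alpha=\tau-p$. The commuting operators $U=1+\alpha=\tau+(1-p)$ and $V=1-\alpha=(1-\tau)+p$ have norm at most $1$. Since $U+V=2$, for every $k$,
$$\alpha=\frac{U-V}2\Big(\frac{U+V}2\Big)^k=2^{-k-1}\sum_{j=0}^{k+1}\Big(\tbinom k{j-1}-\tbinom kj\Big)U^jV^{k+1-j}.$$
The binomial coefficients are unimodal, so $\|\alpha\|\le2^{-k}\binom k{\lfloor k/2\rfloor}$. This tends to $0$. ∎

## D Appendix to Section 6

*Soundness of the equations.* (G1)–(G5) are standard identities between channels.

For (R1), the maps $\Delta_X,\Delta_Y,\Delta$ project the Bloch vector onto the three axes, and $r$ sends it to $0$. So both sides multiply it by $\frac14$.

For (R2), both sides have Bloch vector $\frac1{2\sqrt2}(1,1,0)$, because $1-2\lambda=1/\sqrt2$.

For (R3), the state $|+,+\rangle;CZ$ has density matrix $\frac14(I+X\otimes Z+Z\otimes X+Y\otimes Y)$. The first three entries on the right are $\frac14(I+X\otimes Z)$, $\frac14(I+Z\otimes X)$ and $\frac14(I+Y\otimes Y)$.

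For (R4), let $\rho=[\![w;g]\!]$. The entry for $P$ denotes $2^{-m}(I+\mathrm{Tr}(P\rho)P)$. By the Pauli expansion of $\rho$, both lists sum to $\rho+(4^m-1)I/2^m$. ∎

*Proof of Lemma 13.* Let $V_m\subseteq F(0,m)$ consist of the elements that are $\simeq$ to a combination of $\mathcal B^{\otimes m}$. These subspaces are closed under $\otimes$ and permutations of wires, and $\mathrm{id}_0\in V_0$. It therefore suffices to show that $w;g\in V_m$ for every gate $g\colon n\to m$ and every $w\in\mathcal B^{\otimes n}$. This is clear for $|0\rangle$, and follows from Lemma 4 for $!$.

By equation (1), $u\equiv|0\rangle\oplus|1\rangle$. Composing with $H$ and using (G2) gives $u\equiv|+\rangle\oplus|-\rangle$. By (G3) we have $u;S\equiv u$, and so $u\equiv|i\rangle\oplus|{-i}\rangle$. Hence $u$, $|-\rangle$ and $|{-i}\rangle$ lie in $V_1$.

*The gate $H$.* By (G1) and (G2), it sends $|0\rangle,|1\rangle,|+\rangle,|i\rangle$ to $|+\rangle,|-\rangle,|0\rangle,|{-i}\rangle$.

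*The gate $T$.* First, $S$ preserves $V_1$. It fixes $|0\rangle$ and $|1\rangle$, sends $|+\rangle$ to $|i\rangle$, and sends $|i\rangle$ to $|+\rangle;Z$, which is $\equiv|-\rangle$ by (G1). Now $T$ fixes $|0\rangle$ and $|1\rangle$, and $|+\rangle;T\in V_1$ by (R2) and Proposition 12. Finally, $|i\rangle;T=(|+\rangle;T);S\in V_1$.

*The gate $CZ$.* If a factor of $w$ is $|0\rangle$ or $|1\rangle$, use (G4), (G5) and the closure of $V_1$ under $Z$. Otherwise $w=|+,+\rangle;(S^a\otimes S^b)$ with $a,b\in\{0,1\}$. By (G4),
$$w;CZ\equiv|+,+\rangle;CZ;(S^a\otimes S^b).$$
This lies in $V_2$ by (R3) and closure under $S$.

*Other gates.* The cases above prove the lemma for Clifford+T circuits, so $\rho_P^\pm$ and $u^{\otimes m}$ lie in $V_m$. By Proposition 12, the right-hand side of (R4) lies in $V_m$. Solving (R4) for $w;g$ concludes the proof. ∎

*Proof of Lemma 14.* Fix a circuit $e\colon n\to m$. By Lemma 6, both $\mathsf{case}(c,d)\oplus\mathsf{case}(e,e)$ and $\mathsf{case}(c,e)\oplus\mathsf{case}(e,d)$ are $\equiv\mathsf{case}(c\oplus e,d\oplus e)$. Hence
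$$\mathsf{case}(c,d)\simeq\mathsf{case}(c,e)+\mathsf{case}(e,d)-\mathsf{case}(e,e).$$
Let $y\in F_0(1+n,m)$, and apply Proposition 5 and this identity to each circuit occurring in $y$. The coefficients of $y$ sum to zero, so the terms $\mathsf{case}(e,e)$ cancel. We obtain
$$(\Delta\otimes\mathrm{id}_n);y\simeq\mathsf{case}(y(|0\rangle),e)+\mathsf{case}(e,y(|1\rangle)).$$
Thus $(\Delta\otimes\mathrm{id}_n);y\simeq0$ whenever $y(|0\rangle)\simeq0$ and $y(|1\rangle)\simeq0$.

By hypothesis, this applies to $y=(v\otimes\mathrm{id}_n);x$ for each of $v=\mathrm{id}_1$, $v=H$ and $v=H;S$. Precomposing with $\mathrm{id}_1$, $H$ and $T^6;H$ respectively gives
$$(f\otimes\mathrm{id}_n);x\simeq0\qquad\text{for } f=\Delta,\ \Delta_X,\ \Delta_Y.$$
The same holds for $f=r$, because $r=\;!;|+\rangle;\Delta$. By (R1) and Proposition 10(2),
$$\mathrm{id}_1\simeq\Delta_X+\Delta_Y+\Delta-2r,$$
and so $x\simeq0$. ∎

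*Proof of Proposition 19.* (1) Deleting all uses of (Weak) from a finite derivation with label $\varepsilon$ gives a derivation with a label $\varepsilon'\le\varepsilon$ in $\mathbb Z[1/\sqrt2]$. If $\varepsilon=D(c,d)$, soundness forces $\varepsilon'=\varepsilon$. But $D(|+\rangle,|+\rangle;T)=\sqrt\lambda$. This is not in $\mathbb Q(\sqrt2)$, since the field norm of $\lambda$ is $1/8$, which is not a rational square.

(2) Let $\omega=e^{i\pi/4}$. Apply the automorphism $\omega\mapsto-\omega$ of $\mathbb Q(\omega)$ entrywise to the matrix of $[\![c]\!]$. The result is a second semantics in channels, which interprets $T$ as $T^5$ and leaves the other gates unchanged. It validates the same exact equations, interprets $\oplus$ as fair choice, and gives $\kappa$ the bias $1-\lambda$. Let $D^\bullet$ be its diamond distance.

Choose $0<\theta\le1$ below all positive labels of the finitely many added axioms. These axioms, all sound exact equations, and all rules except $(\mathrm{Mix}_\kappa)$ are sound for $\max(D,\theta D^\bullet)$.

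Put $t_0=|1\rangle$ and $t_{k+1}=|0\rangle\oplus_\kappa t_k$. Then $D(t_k,|0\rangle)=\lambda^k$, whereas the derivable distance is at least $\theta D^\bullet(t_k,|0\rangle)=\theta(1-\lambda)^k$. Since $\lambda<\frac12$, the latter is larger for large $k$. ∎

*Proof of Corollary 20.* The extended theory contains Figure 1, so Sections 3 and 4 apply to it. In particular, $D\le\delta$. We prove $\delta\le D$ for circuits of loop depth at most $j$, by induction on $j$. The case $j=0$ is Theorem 16.

Let $L=\mathsf{loop}(c)$, where $c$ has depth at most $j$. Define
$$c_0=|1\rangle\otimes\mathrm{id}_n,\qquad c_{k+1}=c_k;\mathsf{case}\big(|0\rangle\otimes\mathrm{id}_n,\ c;(\Delta\otimes\mathrm{id}_n)\big).$$
Proposition 5 gives $\mathsf{case}(a,b);f\equiv\mathsf{case}(a;f,\,b;f)$. With (U), induction on $k$ then yields $L\equiv c_k;\mathsf{case}(\mathrm{id}_n,L)$.

Let $c_k'=c_k;((!;|0\rangle)\otimes\mathrm{id}_n)$. Then
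$$[\![c_k]\!]-[\![c_k']\!]=(|1\rangle\langle1|-|0\rangle\langle0|)\otimes B^k.$$
Since $B^k$ is completely positive, $D(c_k,c_k')=\max_\rho\mathrm{Tr}\,B^k(\rho)\le\mathrm{Tr}\,B^k(I)$, which tends to $0$ by termination. Both circuits have depth at most $j$, so $\delta(c_k,c_k')\to0$ by the induction hypothesis.

Moreover, $c_k';\mathsf{case}(\mathrm{id}_n,L)\equiv c_k;(!\otimes\mathrm{id}_n)$. Hence $L$ is a $\delta$-limit of circuits of depth at most $j$.

Now let $a,b$ have depth at most $j+1$, and let $\eta>0$. Replacing their outermost loops gives $a',b'$ of depth at most $j$ with $\delta(a,a')\le\eta$ and $\delta(b,b')\le\eta$. By the induction hypothesis and soundness,
$$\delta(a,b)\le D(a',b')+2\eta\le D(a,b)+4\eta.$$
Since $\eta$ is arbitrary, $\delta(a,b)\le D(a,b)$. ∎
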